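# A short proof of the Maya-diagram classification of Hermite-type solutions of Painlevé systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Ullate, Grandati and Milson describe the Hermite-type rational solutions of the Noumi–Yamada systems by two theorems. The first says that bilinear relations between Hermite pseudo-Wronskians correspond exactly to flips of Maya diagrams. The second classifies cyclic Maya diagrams. We give short, self-contained proofs of both theorems and of the resulting construction. The hard step, that every bilinear relation comes from a flip, reduces to the fact that an entire function with a rational derivative is a polynomial.

## 1. The theorem

Write $\partial=d/dz$, let $W$ denote the Wronskian, and write $f\doteq g$ if $f$ is a nonzero constant multiple of $g$. Let $H_m$ be the Hermite polynomials, and put

$$h_m=H_m\quad(m\ge0),\qquad h_m=\partial^{-m-1}e^{z^2}\quad(m<0).$$

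A *Maya diagram* is a set $M\subset\mathbb Z$ whose symmetric difference $S=M\triangle\mathbb Z_{<0}$ is finite. If $S$ has $r$ negative and $q$ nonnegative elements, the *index* and *pseudo-Wronskian* of $M$ are

$$\sigma_M=q-r,\qquad \tau_M=e^{-rz^2}\,W(h_m:m\in S).$$

The entries are taken in increasing order, and the empty Wronskian is $1$. This agrees with [1], because Rodrigues' formula gives $\partial^se^{z^2}=e^{z^2}\mathrm i^{-s}H_s(\mathrm iz)$. Adding an element to $M$ raises its index by one.

The *flip* at $m$ is $\phi_mM=M\triangle\{m\}$. For $\mu=(\mu_0,\dots,\mu_{p-1})\in\mathbb Z^p$, let $\phi_\mu$ be the composite of the flips $\phi_{\mu_i}$. A diagram is *$(p,k)$-cyclic* if $\phi_\mu M=M+k$ for some $\mu\in\mathbb Z^p$. The *genus* of a diagram is its number of finite maximal blocks of consecutive elements. Finally, put

$$D\,f\cdot g=fg'-f'g,\qquad D^2f\cdot g=f''g-2f'g'+fg''.$$

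**Theorem.**

**(a) Bilinear relations are flips.** Let $M,N$ be Maya diagrams and let $\epsilon\in\mathbb C$. Then

$$(D^2-2zD+\epsilon)\,\tau_M\cdot\tau_N=0\tag{1}$$

if and only if there is an integer $m\notin M$ such that $N$ is a translate of $M\cup\{m\}$ and $\epsilon=2(m-\sigma_M)$. In that case $\epsilon=2(\deg\tau_N-\deg\tau_M)$. If also $\sigma_N=\sigma_M+1$, then $N=M\cup\{m\}$.

**(b) Cyclic diagrams.** Let $k\ge1$, and let $g_i$ be the genus of $\{j:kj+i\in M\}$ for $0\le i<k$. Then $M$ is $(p,k)$-cyclic if and only if

$$p=\sum_{i=0}^{k-1}(2g_i+1)+2t\quad\text{for an integer }t\ge0.$$

A tuple $\mu\in\mathbb Z^p$ satisfies $\phi_\mu M=M+k$ for some Maya diagram $M$ if and only if every residue class modulo $k$ occurs an odd number of times in $\mu$. The diagram is then unique:

$$M=\bigl\{m:\ \#\{i:\mu_i\le m,\ \mu_i\equiv m \bmod k\}\text{ is even}\bigr\}.\tag{2}$$

**(c) Rational solutions.** Suppose that $M_{i+1}=\phi_{\mu_i}M_i$ for $0\le i<p$, and that $M_p=M_0+k$ with $k\in\mathbb Z$. Put $\mu_p=\mu_0+k$, $\tau_i=\tau_{M_i}$ and $s_i=\sigma_{M_i}-\sigma_{M_{i+1}}\in\{\pm1\}$. Then

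$$w_i=s_iz+\Bigl(\log\frac{\tau_{i+1}}{\tau_i}\Bigr)',\qquad a_i=2(\mu_i-\mu_{i+1})\qquad(0\le i<p)$$

is a rational solution of the cyclic dressing chain

$$(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=a_i\qquad(i\bmod p),\tag{3}$$

with shift $-\sum a_i=2k$. Moreover, for suitable constants $\epsilon_i$,

$$(D^2+2s_izD+\epsilon_i)\,\tau_i\cdot\tau_{i+1}=0\qquad(i\bmod p).\tag{4}$$

Conversely, for any signs $s_i$ and constants $\epsilon_i$, every solution of (4) in pseudo-Wronskians arises in this way, up to constant factors.

**Relation to [1].** Part (a) is Theorem 2 of [1]. The case $t=0$ of (b) is its Theorem 3, and (c) contains its Proposition 11. Our statement of (a) makes two necessary corrections to the printed version.

- The definition of $D$ is printed in [1] with the opposite sign. The proof there uses our sign, since it identifies (1) for the pair $(1,H_m)$ with Hermite's equation.
- The words "a translate of" are omitted in [1]. They are needed, because $M=N=\mathbb Z_{<0}$ and $\epsilon=0$ satisfy (1).

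Negative shifts reduce to positive ones by reversing the chain. The appendix verifies the classical passage from (3) to the Noumi–Yamada system. As in [1], we do not claim that every rational solution is of Hermite type. For odd $p$, that is a separate theorem of [3].

## 2. Previous proofs and what is new

The "if" half of (a) is an instance of Crum's theorem [9]. In [1] it is proved by induction, using a compatibility lemma for four τ-functions. The shortest proof I know is the commutator computation in [4, Proposition 3.3], and I reuse it below. Translation invariance of $\tau_M$ is due to [7]. It is quoted in [1] and reproved here as Lemma 1.

The difficulty lies in the "only if" half. One must exclude unexpected solutions of (1), and then recover a diagram from its polynomial. The previous treatments are as follows.

- In [1], a reduction to the trivial diagram is sketched by running the induction backwards.
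- In [2, Proposition 3.11], the corresponding statement about Darboux transformations is deduced from a quoted description of all quasi-rational eigenfunctions. That description, which is more general than our Lemma 2, is proved in [3, §3] using sequences of Maya diagrams.
- The polynomial eigenfunctions are treated in [5] and [6] through the trivial-monodromy theory of Duistermaat–Grünbaum and Oblomkov, with a count of local conditions at the zeros of $\tau_M$. Multiple zeros are delicate in this approach, and they are the reason for the corrigendum [6].

**The new contribution is a direct proof of this half.** The division of differential operators that proves the "if" half is applied a second time, to a power of $\partial$. This identifies $\mathbb Z\setminus M$ as the set of eigenvalues of an explicit operator on rational functions, which settles both issues at once. There is no induction on diagrams, no inverse Darboux transformation, no monodromy theory and no analysis at the zeros of $\tau_M$. No eigenvalue needs separate treatment. Factoring constant-coefficient operators is a standard device in bispectral theory (see [10]), but I have not seen it used to prove this converse.

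The count in (b) is obtained in [1], [2] and, most briefly, [8, Theorem 5.1] by interlacing block coordinates. A parametrization equivalent to (2), by "oddly coloured sequences", is developed in [3]. Here the gain is more modest: both are read off from one congruence, without those constructions.

Besides elementary properties of Hermite polynomials and Wronskians, the proofs use only division with remainder and the existence and uniqueness theorem for linear differential equations.

## 3. Translation

**Lemma 1.** We have $\tau_{M+1}\doteq\tau_M$ and $\sigma_{M+1}=\sigma_M+1$. Every $\tau_M$ is a nonzero polynomial.

*Proof.* The formulas $H_m'=2mH_{m-1}$, $(\partial-2z)H_m=-H_{m+1}$ and $(\partial-2z)\partial^se^{z^2}=2s\,\partial^{s-1}e^{z^2}$ show that

$$\partial h_{m+1}\doteq h_m,\qquad(\partial-2z)h_m\doteq h_{m+1}\qquad(m\ne-1).$$

Let $S=M\triangle\mathbb Z_{<0}$ and $R=S\setminus\{-1\}$, and abbreviate $W_R=W(h_m:m\in R)$. Apply the identity

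$$W(h,y_1,\dots,y_n)=h\,W\bigl(y_1'-\tfrac{h'}{h}y_1,\ \dots,\ y_n'-\tfrac{h'}{h}y_n\bigr)$$

with $h=h_0=1$ and with $h=h_{-1}=e^{z^2}$. It gives

$$W_{\{0\}\cup(R+1)}\doteq W_R,\qquad W_{\{-1\}\cup R}\doteq e^{z^2}W_{R+1}.$$

Replacing $M$ by $M+1$ replaces $S$ by $(S+1)\triangle\{0\}$. If $-1\notin S$, then $q$ rises by one and the first formula gives $\tau_{M+1}\doteq\tau_M$. If $-1\in S$, then $r$ falls by one and the second formula gives the same conclusion.

A large translate of $M$ has $r=0$. Its pseudo-Wronskian is a Wronskian of linearly independent polynomials, and so is a nonzero polynomial. ∎

## 4. The key lemma

Let $L=z\partial-\frac12\partial^2$, so that $LH_m=mH_m$, and put

$$T_M=L+\sigma_M-(\log\tau_M)''.$$

**Lemma 2.** Let $u\ne0$ be a rational function and let $\lambda\in\mathbb C$. Then

$$T_Mu=\lambda u\quad\Longleftrightarrow\quad\lambda\in\mathbb Z\setminus M\ \text{ and }\ u\doteq\tau_{M\cup\{\lambda\}}/\tau_M.$$

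*Proof.* By Lemma 1, $T_{M+j}=T_M+j$ and the assertion is invariant under translation. So we may assume that $M=\mathbb Z_{<0}\cup K$, where $K\subset\{0,\dots,d-1\}$ has $n=\sigma_M\ge1$ elements. Define

$$Ay=\frac{W\bigl((H_j)_{j\in K},\,y\bigr)}{\tau_M}=y^{(n)}-(\log\tau_M)'\,y^{(n-1)}+\cdots.$$

This operator has rational coefficients, and its kernel is spanned by the $H_j$ with $j\in K$. For integers $m\notin M$ we have $AH_m\doteq\tau_{M\cup\{m\}}/\tau_M$.

Any differential operator with rational coefficients that kills $\ker A$ has the form $BA$, where $B$ has rational coefficients. Indeed, its remainder on right division by $A$ has order less than $n$ and kills $n$ independent functions, so the remainder is zero. We use this fact twice.

First, $AL-LA$ kills each $H_j$ with $j\in K$. We have $[\partial^n,L]=n\partial^n$, and $[c\,\partial^j,L]=c'\partial^{j+1}+(\text{lower order})$ for any function $c$. Hence $AL-LA$ has order at most $n$, and its coefficient of $\partial^n$ is $n-(\log\tau_M)''$. It therefore equals this coefficient times $A$.

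Second, $\partial^d$ kills $\ker A$. The two divisions give

$$AL=T_MA,\qquad\partial^d=BA,\tag{5}$$

where $B$ has rational coefficients.

The first identity gives $T_M(AH_m)=m\,AH_m$, which proves "⇐".

For "⇒", solve $Ay=u$ on a small disc that avoids the zeros of $\tau_M$ and the poles of $u$. By (5),

$$A(L-\lambda)y=(T_M-\lambda)u=0,$$

so $(L-\lambda)y$ is a polynomial $P$. The linear equation $y''=2zy'-2\lambda y-2P$ has no finite singular point, so $y$ extends to an entire function. On the other hand, $y^{(d)}=Bu$ is rational by (5). An entire rational function is a polynomial, so $y^{(d)}$, and hence $y$, is a polynomial.

Expand $y=\sum c_mH_m$. Then $u=\sum_{m\notin M}c_m\,AH_m$ is a finite combination of eigenfunctions of $T_M$ with distinct eigenvalues $m$. Since $u$ is itself an eigenfunction, exactly one term is nonzero, and it has $m=\lambda$. ∎

## 5. Proof of the theorem

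### Part (a)

By Lemma 2, the eigenvalues of $L-(\log\tau_N)''$ on rational functions are exactly the integers outside $N-\sigma_N$. Together with Lemma 1, this shows that

$$\tau_N\doteq\tau_{N'}\quad\Longleftrightarrow\quad N'\text{ is a translate of }N.\tag{6}$$

For $f=\tau_M$ and $g=\tau_N$, the quotient rule gives

$$D\,f\cdot g=f^2\,(g/f)',\qquad D^2f\cdot g=f^2\bigl(\partial^2+2(\log f)''\bigr)(g/f).$$

So (1) is equivalent to $T_M(g/f)=m\,g/f$, where $m=\sigma_M+\epsilon/2$. By Lemma 2 this holds exactly when $m\in\mathbb Z\setminus M$ and $\tau_N\doteq\tau_{M\cup\{m\}}$. Now (6) gives the stated equivalence.

The coefficient of $z^{\deg f+\deg g}$ in (1) gives $\epsilon=2(\deg g-\deg f)$. Comparing indices shows that the translation is by $\sigma_N-\sigma_M-1$. ∎

### Part (b)

Let $e(m)$ be $0$ for $m\in M$ and $1$ otherwise. Let $c(m)$ be the number of times $m$ occurs in $\mu$. The equation $\phi_\mu M=M+k$ says precisely that

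$$c(m)\equiv e(m)-e(m-k)\pmod 2\qquad\text{for all }m.\tag{7}$$

Suppose $M$ is given. Along the progression $i+k\mathbb Z$, the function $e$ changes value $2g_i+1$ times: once after its infinite block of zeros, and twice for each finite block. So (7) requires $c$ to be odd at $\sum(2g_i+1)$ specified sites and even elsewhere. This gives the stated values of $p=\sum_m c(m)$.

Suppose instead that $\mu$ is given. Then (7) has exactly one solution $e:\mathbb Z\to\{0,1\}$ that vanishes far to the left, namely

$$e(m)\equiv c(m)+c(m-k)+c(m-2k)+\cdots\pmod 2.$$

This is formula (2). It defines a Maya diagram exactly when $e(m)=1$ for all large $m$, that is, when every residue class occurs an odd number of times in $\mu$. ∎

### Part (c)

Put $U_M=z^2+2\sigma_M-2(\log\tau_M)''$, so that

$$e^{-z^2/2}\,(2T_M+1)\,e^{z^2/2}=-\partial^2+U_M.$$

Let $N=\phi_mM$ and $w=(\sigma_M-\sigma_N)z+(\log(\tau_N/\tau_M))'$. We claim that

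$$w^2+w'=U_M-2m-1,\qquad w^2-w'=U_N-2m-1.\tag{8}$$

Exchanging $M$ and $N$ changes the sign of $w$, so we may assume $m\notin M$. Then $w$ is the logarithmic derivative of $e^{-z^2/2}\tau_N/\tau_M$, and the first equation follows from Lemma 2. The second follows because $U_M-U_N=2w'$ by definition.

Extend the chain by one step, $M_{p+1}=\phi_{\mu_p}M_p=M_1+k$. By Lemma 1, the corresponding function $w_p$ equals $w_0$. Subtracting the second equation of (8) at step $i$ from the first at step $i+1$ gives (3).

Equation (4) is (1) for the pair $(\tau_i,\tau_{i+1})$ if $s_i=-1$, and for the reversed pair if $s_i=1$. So it follows from (a).

Conversely, given pseudo-Wronskians that solve (4), choose diagrams $M_0,\dots,M_p$ representing them, with $M_p$ a translate of $M_0$. Translate these diagrams so that $\sigma_{M_{i+1}}=\sigma_{M_i}-s_i$. By (a), consecutive diagrams then differ by one flip, and $M_p=M_0-\sum s_i$. ∎

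**Example.** For $k=3$ and $\mu=(8,0,10)$, formula (2) gives $M_0=\mathbb Z_{<0}\cup\{1,2,4,5,7\}$, and (c) gives $a=(16,-20,-2)$. This is the Okamoto example in [1, §6.1].

## Appendix. Noumi–Yamada variables

The following change of variables is classical [11, 12, 13] and is not used above. For $k\ne0$, put

$$v_i(x)=-\frac{w_i(x/\sqrt{2k})}{\sqrt{2k}},\qquad f_i=v_i+v_{i+1},\qquad\alpha_i=-\frac{a_i}{2k}.$$

Then $\sum\alpha_i=1$. Also $\sum v_i=x/2$, because $\sum w_i=-kz$. The chain (3) becomes

$$f_i'=f_i\,(v_{i+1}-v_i)+\alpha_i.\tag{9}$$

If $p$ is odd, then $v_{i+1}-v_i=\sum_{j=1}^{p-1}(-1)^{j+1}f_{i+j}$, and (9) is the $A_{p-1}$ system.

If $p=2n$, put $P_j=v_1+\dots+v_j$ and $R_j=P_j(P_j-x/2)$, and let

$$Q=\sum_{l=1}^{n-1}\sum_{j=1}^{n}\operatorname{sgn}(2l+1-2j)\,f_{2j-1}f_{2l}=\sum_{l=1}^{n-1}f_{2l}\,\bigl(2P_{2l}-\tfrac x2\bigr).$$

By (9), the $l$-th term of the last sum is $R_{2l+1}-R_{2l-1}-(f_{2l}'-\alpha_{2l})$. Since $P_{2n-1}=x/2-v_0$, we also have

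$$R_{2n-1}-R_1=\tfrac x2(v_1-v_0)-(f_0'-\alpha_0).$$

Telescoping and using $\sum_{l=0}^{n-1}f_{2l}=x/2$ gives

$$Q=\tfrac x2(v_1-v_0)-\tfrac12+\sum_{l=0}^{n-1}\alpha_{2l}.$$

Substitution in (9) yields

$$xf_0'=f_0\Bigl(1-2\sum_{l=1}^{n-1}\alpha_{2l}+2Q\Bigr)+2\alpha_0\sum_{l=1}^{n-1}f_{2l}.$$

This equation and its cyclic shifts form the $A_{2n-1}$ system. The sign of $Q$ agrees with the $A_3$ system in [1, §6.2]; the general formula in [1, §2] prints the opposite sign.
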